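\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Parabolic obstacle problems of $p$-Laplace type with measurable obstacles and a chain rule for equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} We extend Pierre's theory of the parabolic obstacle problem with irregular obstacles from linear operators to strictly monotone operators of $p$-Laplace type, for every $1<p<\infty$. For one or two merely measurable time-dependent obstacles we give a minimality condition on the reaction measure under which the solution exists and is unique. We also prove $L^1$-contraction and the Lewy--Stampacchia inequality for obstacles with jumps, and we treat thin unilateral obstacles. The main tool is a chain rule of Vol'pert type for solutions of parabolic equations with measure data. It involves two traces, before and after a jump, which we construct algebraically and then identify with limits of one-sided time averages.}
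\medskip

\noindent{\small{\bf Keywords:} Parabolic obstacle problem, $p$-Laplacian, Measurable obstacle, Precise representative, Chain rule, Lewy--Stampacchia inequality.}
\medskip

\noindent{\small{\bf 2020 Mathematics Subject Classification:} Primary 35K86, 35K92, Secondary 35R06, 31C45}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $Q=(0,T)\times\Omega$, and let $h_1\le h_2$ be measurable functions on $Q$, possibly infinite. We look for a function $u$ vanishing on the lateral boundary and a Radon measure $\nu$ such that
\begin{equation}\label{main}
\cP u:=\partial_tu-\dv a(t,x,\nabla u)=f+\nu,\qquad u(0)=u_0,\qquad h_1\le u\le h_2,
\end{equation}
and such that $\nu$ acts only where $u$ touches an obstacle. Here $a$ is strictly monotone and has $p$-growth, $1<p<\infty$. The model case is $a=|\nabla u|^{p-2}\nabla u$.

For regular obstacles the requirement on $\nu$ reads
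\begin{equation}\label{naive}
\int_Q(u-h_1)\,d\nu_+=\int_Q(h_2-u)\,d\nu_-=0.
\end{equation}
In general \eqref{naive} has no meaning, since $\nu$ may be singular, $u$ may jump on the set which carries $\nu$, and the obstacles are defined only almost everywhere. One can pass to the weak variational inequality of \cite{Lions}, but uniqueness is then lost even for the heat equation, see Mignot and Puel \cite{MP}. The problem is to find a form of \eqref{naive} which gives both existence and uniqueness for arbitrary obstacles.

For linear operators this was done by Pierre \cite{P1,P2}, by means of precise representatives of parabolic potentials. Klimsiak \cite{K2} treated semilinear equations and two obstacles, using the Markov process generated by the linear part. Both methods depend on the linearity of the principal part.

For operators of $p$-Laplace type, the smallest supersolution above a continuous obstacle is constructed in \cite{KKS}. Lindqvist and Parviainen \cite{LP} identify it with a variational solution for bounded discontinuous obstacles with gradient in $L^p$. Other existence results for obstacles with spatial Sobolev regularity are given in \cite{BDS,Sch}. As far as we know, no counterpart of Pierre's theorem has been available for these operators. One difficulty is the lack of a pointwise calculus for $u$ with respect to $\nu$. Quasi-continuous representatives \cite{DPP} do not exist for functions with jumps, and the lower semicontinuous representative of a supersolution \cite{KL} records only the value before a jump. In the theory of renormalized solutions \cite{PPP} the measures which arise from truncating $u$ are estimated rather than computed.

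We solve the problem for all $p$. We first show that $u$ has, almost everywhere with respect to $\nu$, two traces
\[
u^\pm(t,x)=\lim_{\delta\to0}\int_0^\infty e^{-s}u(t\pm\delta s,x)\,ds,
\]
the limits being taken in measure. We then prove the chain rule
\begin{equation}\label{introchain}
\partial_tS(u)-\dv(S'(u)a)+S''(u)\,a\cdot\nabla u
=\Big(\int_0^1S'\big(u^-+s(u^+-u^-)\big)\,ds\Big)(f+\nu).
\end{equation}
The correct form of \eqref{naive} turns out to be
\begin{equation}\label{min}
\int_Q(u^+-\hat h_1)\,d\nu_+=\int_Q(\check h_2-u^+)\,d\nu_-=0,
\end{equation}
where $\hat h_1,\check h_2$ are envelopes determined by the obstacles and by $p$ alone. They coincide with $h_1,h_2$ if these are continuous.

We prove that \eqref{main}, \eqref{min} has at most one solution, with no assumption on the obstacles (Theorem \ref{comp}). Existence is proved in Theorem \ref{exist}. For one obstacle it suffices that some function in the usual energy space lies above the obstacle and has initial value $u_0$. Two obstacles are treated in the same setting when they are strictly separated. When they are allowed to touch we restrict ourselves to bounded solutions with finite reaction, and our condition is then necessary and sufficient. Theorem \ref{thin} covers one thin obstacle.

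We also obtain the Lewy--Stampacchia inequality
\[
\nu_+\le \mathbf 1_{\{u^+=h_1^+\}}(\cP h_1-f)_+
\]
whenever $\cP h_1$ is a measure (Theorem \ref{LS}). In \cite{Don,GMTV,Pal} the time derivative of the obstacle belongs to the dual of the energy space, which excludes jumps.

Several ideas are borrowed. Formula \eqref{introchain} has the form of Vol'pert's rule for $BV$ functions \cite{Vol}. Weak$^*$ limits of mollifications were used in a product rule by Ambrosio and Scienza \cite{AS}. Our product rule is an instance of the sine addition law, and we solve it by the classical associativity argument (see \cite[Chapter 4]{Ste}). Proposition \ref{mono} is modelled on Peng's monotonic limit theorem \cite{Peng}, and testing minimality against all functions above the obstacle follows Peng and Xu \cite{PX}. The weight $(1+nr)^{-1}$ in the proof of Theorem \ref{LS} is that of the homographic approximation \cite{Pal,K1}.
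\medskip

We use the following notation. Points of $Q$ are $z=(t,x)$, and $\nabla$, $\dv$ act in $x$. Locally integrable functions are identified with measures, and ``a.e.'' alone refers to $dz$. Subscripts $\pm$ denote positive and negative parts, while superscripts $\pm$ are reserved for traces. By $d\sigma/d\mu$ we mean the density of the $\mu$-absolutely continuous part of $\sigma$. Convergence in measure is understood on compact subsets of $Q$. We put
\[
\cE=L^p(0,T;W^{1,p}_0(\Omega))\cap L^\infty(0,T;L^2(\Omega)),
\]
and $\mathcal W$ is the space of $w\in\cE\cap C([0,T];L^2(\Omega))$ with $\partial_tw\in L^{p'}(0,T;W^{-1,p'}(\Omega))$. For $v\in\cE$ we write $v(0)=v_0$ if $v(t)\to v_0$ in $L^1(\Omega)$ as $t\to0$ outside a null set.

$\cS$ is the set of $S\in C^2(\R)$ with $S'$ and $S''$ bounded, and
\[
[S'](r_0,r_1)=\int_0^1S'(r_0+s(r_1-r_0))\,ds.
\]
We fix a smooth odd nondecreasing function $\theta$ which is concave on $[0,\infty)$, equal to the identity on $[-1,1]$ and constant on $[2,\infty)$. For $k>0$ we put $\theta_k(r)=k\theta(r/k)$.

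\section{One-sided traces and the chain rule}

We call $(v,F,\sigma)$ a \emph{triple} if $v\in L^1_{loc}(Q)$, $\nabla v\in L^p_{loc}(Q)$, $F\in L^{p'}_{loc}(Q;\R^d)$, and
\[
\sigma=\partial_tv-\dv F
\]
is a signed Radon measure on $Q$. The triple is \emph{bounded} if $v\in L^\infty(Q)$. We denote by $\cU$ the linear space of all $v$ which occur in some triple.

A positive Radon measure $\mu$ is \emph{admissible} if there is a sequence of triples $(v_j,F_j,\sigma_j)$ such that every Borel set which is null for all $|\sigma_j|$ is null for $\mu$. The measure $dz$ is admissible, because $(t,0,dz)$ is a triple. Any countable family of admissible measures is absolutely continuous with respect to a single finite admissible measure.

The subscript $\varepsilon$ denotes convolution with a nonnegative radial mollifier in $\R^{d+1}$. For a triple and $S\in\cS$ we define the distribution
\[
\cD_S(v,F)=\partial_tS(v)-\dv(S'(v)F)+S''(v)F\cdot\nabla v.
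\]

\begin{lemma}\label{rough}
Let $(v,F,\sigma)$ be a triple and $S\in\cS$. Then $\cD_S(v,F)=g_S\sigma$, where $\inf_IS'\le g_S\le\sup_IS'$ for every closed interval $I$ containing the range of $v$. As $k\to\infty$, $g_{S\circ\theta_k}\to g_S$ weakly$^*$ in $L^\infty(|\sigma|)$ and $g_{\theta_k}\to1$ in $L^1_{loc}(|\sigma|)$.
\end{lemma}

\begin{proof}
The classical chain rule gives $\cD_S(v_\varepsilon,F_\varepsilon)=S'(v_\varepsilon)\sigma_\varepsilon$, and the left-hand side converges to $\cD_S(v,F)$ in distributions. For $\varphi\in C_c^\infty(Q)$,
\[
\int\varphi S'(v_\varepsilon)\sigma_\varepsilon\,dz
=\int(\varphi S'(v_\varepsilon))_\varepsilon\,d\sigma
=\int\varphi\,(S'(v_\varepsilon))_\varepsilon\,d\sigma+o(1).
\]
So we may take for $g_S$ a local weak$^*$ cluster point of $(S'(v_\varepsilon))_\varepsilon$.

By dominated convergence, $\cD_{S\circ\theta_k}(v,F)\to\cD_S(v,F)$ in distributions. The densities are uniformly bounded and $C_c^\infty(Q)$ is dense in $L^1(|\sigma|)$, so they converge weakly$^*$. For $S(r)=r$ we have $g_S=1$ and $0\le g_{\theta_k}\le1$, which gives the last assertion.
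\end{proof}

In particular $S(v)\in\cU$, with the triple
\begin{equation}\label{Sv}
\big(S(v),\ S'(v)F,\ g_S\sigma-S''(v)F\cdot\nabla v\big).
\end{equation}
Taking $S=\theta_k$, we see that bounded triples suffice in the definition of admissibility.

Fix a free ultrafilter on the sequence $\varepsilon=1/j$. For $v\in L^\infty(Q)$, extended by zero, and a positive Radon measure $\mu$, let $v^*$ be the weak$^*$ limit of $v_\varepsilon$ in $L^\infty(\mu)$ along the ultrafilter. If $\mu'\ll\mu$, the two definitions agree $\mu'$-a.e. The map $v\mapsto v^*$ is linear and positive, and $1^*=1$. Hence $(v^2)^*\ge(v^*)^2$.

\begin{lemma}\label{leib}
Let $(v,F,\sigma)$ and $(w,G,\tau)$ be bounded triples. Then
\begin{equation}\label{prod}
\partial_t(vw)-\dv(wF+vG)=w^*\sigma+v^*\tau-F\cdot\nabla w-G\cdot\nabla v.
\end{equation}
\end{lemma}

\begin{proof}
Since $v_\varepsilon$ is smooth, on compact subsets of $Q$ and for small $\varepsilon$ we have
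\[
\partial_t(v_\varepsilon w)-\dv(wF_\varepsilon+v_\varepsilon G)
=w\sigma_\varepsilon+v_\varepsilon\tau-F_\varepsilon\cdot\nabla w-G\cdot\nabla v_\varepsilon.
\]
As above, $\int\varphi w\sigma_\varepsilon\,dz=\int\varphi w_\varepsilon\,d\sigma+o(1)$. We pass to the limit along the ultrafilter.
\end{proof}

\begin{theorem}\label{chain}
To each $v\in\cU$ and each admissible $\mu$ one can assign finite functions $v^-,v^+$, defined $\mu$-a.e.\ and consistently for $\mu'\ll\mu$, with the following properties.
\begin{enumerate}
\item[\rm(i)] If $v_1,\dots,v_k\in\cU$, $\Phi\in C(\R^k)$ and $\Phi(v_1,\dots,v_k)\ge0$ a.e., then $\Phi(v_1^+,\dots,v_k^+)\ge0$ and $\Phi(v_1^-,\dots,v_k^-)\ge0$ $\mu$-a.e. In particular, both traces are linear, preserve order and commute with continuous functions.
\item[\rm(ii)] If $v$ is continuous, or if $\mu\ll dz$, then $v^\pm=v$ $\mu$-a.e.
\item[\rm(iii)] There is a function $\kappa\ge0$, depending only on $\mu$ and vanishing outside a Lebesgue null set, such that for every triple $(v,F,\sigma)$,
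\[
v^+-v^-=\kappa\,\frac{d\sigma}{d\mu}\qquad\mu\mbox{-a.e.}
\]
\item[\rm(iv)] For every triple $(v,F,\sigma)$ and every $S\in\cS$,
\[
\cD_S(v,F)=[S'](v^-,v^+)\,\sigma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
On the absolutely continuous part of $\mu$ we put $v^\pm=v$ and $\kappa=0$. Formula (iv) holds there because $(S'(v_\varepsilon))_\varepsilon\to S'(v)$ in $L^1_{loc}(Q)$. We may therefore assume that $\mu$ is singular.

\emph{Step 1. Bounded functions.} By Lemma \ref{leib}, the pairs $\mathbf v=(v,F)$ coming from bounded triples form a commutative associative algebra under the product $(v,F)(w,G)=(vw,wF+vG)$. Put $D\mathbf v=d\sigma/d\mu$. Since $\mu$ is singular, \eqref{prod} gives
\begin{equation}\label{sine}
D(\mathbf v\mathbf w)=w^*D\mathbf v+v^*D\mathbf w\qquad\mu\mbox{-a.e.}
\end{equation}
Let $c(v,w)=(vw)^*-v^*w^*$. Applying \eqref{sine} twice, we get
\[
D(\mathbf v\mathbf w\mathbf y)=c(v,w)D\mathbf y+v^*w^*D\mathbf y+v^*y^*D\mathbf w+w^*y^*D\mathbf v.
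\]
Thus $c(v,w)D\mathbf y$ is symmetric in $\mathbf v,\mathbf w,\mathbf y$. Consequently
\[
c(v,w)(D\mathbf y)^2=c(v,y)\,D\mathbf w\,D\mathbf y=c(y,y)\,D\mathbf v\,D\mathbf w.
\]
By admissibility there are pairs $\mathbf y_j$ such that the sets $\{D\mathbf y_j\ne0\}$ cover $\mu$-almost all of $Q$. At each point take the first $j$ with $D\mathbf y_j\ne0$ and put $\kappa=2\sqrt{c(y_j,y_j)}/|D\mathbf y_j|$. Then for all $\mathbf v,\mathbf w$,
\begin{equation}\label{cov}
c(v,w)=\tfrac14\kappa^2D\mathbf v\,D\mathbf w\qquad\mu\mbox{-a.e.}
\end{equation}
Define
\[
v^\pm=v^*\pm\tfrac12\kappa D\mathbf v=v^*\pm\operatorname{sgn}(D\mathbf v)\sqrt{c(v,v)}.
\]
By \eqref{cov}, $\kappa D\mathbf v=0$ when $v=0$, so $v^\pm$ does not depend on $F$. The second expression shows consistency in $\mu$, and it gives (ii) for bounded $v$. Property (iii) for bounded triples holds by definition. From \eqref{sine} and \eqref{cov} we obtain
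\begin{equation}\label{mult}
(vw)^\pm=v^\pm w^\pm,\qquad D(\mathbf v\mathbf w)=w^+D\mathbf v+v^-D\mathbf w.
\end{equation}
So both traces are unital algebra homomorphisms on $\cU\cap L^\infty(Q)$. If $v\ge0$ and $\delta>0$, then $\sqrt{v+\delta}\in\cU$ by \eqref{Sv}, and hence $v^\pm+\delta\ge0$. Thus the traces are positive. Approximating $\Phi$ by polynomials, we get (i) for bounded functions.

Induction in \eqref{mult} yields
\[
D(\mathbf v^m)=\sum_{j=0}^{m-1}(v^+)^j(v^-)^{m-1-j}\,D\mathbf v,\qquad \mathbf v^m=(v^m,mv^{m-1}F).
\]
Take for $\mu$ the singular part of $|\sigma|$. We obtain (iv) when $S$ is a polynomial on an interval containing the range of $v$. The bound on $g_S$ in Lemma \ref{rough} extends this to all $S\in\cS$.

\emph{Step 2. Unbounded functions.} Put $v^\pm=\tan((\arctan v)^\pm)\in[-\infty,\infty]$. For bounded $v$ this agrees with Step 1, and (ii) is clear.

To see that the traces are finite, take a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $[-1,1]$ and $\psi=1$ outside $[-2,2]$. Let $y_k=\psi(v/k)$. Then $y_k\to0$ a.e. By \eqref{Sv}, its gradient, flux and measure tend to zero locally in $L^p$, in $L^{p'}$ and in total variation. For any bounded triple $(w,G,\tau)$, formula \eqref{prod} now shows that $y_k^*\tau\to0$ in distributions. Hence $y_k^*\to0$ weakly$^*$ in $L^\infty(|\tau|)$. But $y_k^*=\frac12(y_k^++y_k^-)\ge\frac12$ wherever $v^+$ or $v^-$ is infinite. This set is therefore null for every such $|\tau|$, and so for $\mu$.

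For (i), apply the bounded case to the functions $\arctan v_i$ and to
\[
(s_1,\dots,s_k)\mapsto(\chi\Phi)(\tan s_1,\dots,\tan s_k),\qquad 0\le\chi\in C_c(\R^k),
\]
extended by zero, and let $\chi\uparrow1$. Next, Step 1 applied to $\theta_k(v)$ gives
\[
\theta_k(v^+)-\theta_k(v^-)=\kappa\,g_{\theta_k}\frac{d\sigma}{d\mu},\qquad
g_{S\circ\theta_k}=[S'](\theta_k(v^-),\theta_k(v^+))\,g_{\theta_k}.
\]
The second identity holds almost everywhere for the singular part of $|\sigma|$. Letting $k\to\infty$ and using Lemma \ref{rough}, we get (iii) and (iv).
\end{proof}

For bounded $v$ we have $v^*=\frac12(v^++v^-)$. By (iii), we may therefore rewrite \eqref{prod} as
\begin{equation}\label{prod2}
\partial_t(vw)-\dv(wF+vG)=w^+\sigma+v^-\tau-F\cdot\nabla w-G\cdot\nabla v.
\end{equation}

\section{Convergence of traces}

Traces are not continuous under weak convergence. However, a one-sided bound on the measures controls one of them.

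\begin{lemma}\label{semi}
Let $(y_n,G_n,\tau_n)$ be triples with $y_n\ge0$. Assume that $y_n\to0$ and $G_n\to0$ in measure, and that $\nabla y_n$ and $G_n$ are bounded in $L^p_{loc}(Q)$ and $L^{p'}_{loc}(Q)$, respectively. Let $\lambda$ be admissible, and let $\lambda_n\ge0$ be measures which tend to zero locally in total variation.
\begin{enumerate}
\item[\rm(a)] If $\tau_n\le\lambda+\lambda_n$, then $y_n^-\to0$ in $\mu$-measure for every admissible $\mu$.
\item[\rm(b)] If $\tau_n\ge-\lambda-\lambda_n$, then $y_n^+\to0$ in $\mu$-measure for every admissible $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reflection $t\mapsto T-t$ changes the signs of the flux and of the measure, and it interchanges the traces. So it is enough to prove (a). We may take $\mu=\tau_+$, where $(w,H,\tau)$ is a bounded triple, since $\tau_-$ is obtained by changing the sign of $w$.

Starting from any subsequence, pass to a further one such that $\theta_k(y_n^-)\to q_k$ weakly$^*$ in $L^\infty(|\tau|)$ for all $k\in\mathbb N$, and $|G_n||\nabla y_n|$ converges vaguely to a Radon measure $\eta$. By concavity of $\theta$ we have $0\le q_1\le q_k$. We must show that $q_1=0$ $\tau_+$-a.e.

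Let $j\in\mathbb N$, and let $S\in\cS$ be equal to $e^{-jr}$ on an interval containing the range of $w$. By \eqref{Sv}, the measure $\sigma_{n,k}$ of $\theta_k(y_n)$ satisfies
\[
\sigma_{n,k}\le\lambda+\lambda_n+Ck^{-1}|G_n||\nabla y_n|.
\]
As $n\to\infty$, $\theta_k(y_n)\to0$ boundedly and in measure, while its gradient and flux tend to zero weakly in $L^p_{loc}$ and $L^{p'}_{loc}$. Hence \eqref{prod2}, applied to $\theta_k(y_n)$ and $S(w)$, gives
\[
S(w^+)\,\sigma_{n,k}+\theta_k(y_n^-)\,[S'](w^-,w^+)\,\tau\to0
\]
in distributions. Therefore
\[
-q_k\,[S'](w^-,w^+)\,\tau\le S(w^+)\lambda+C_jk^{-1}\eta.
\]
By Theorem \ref{chain}(iii), $w^-\le w^+$ $\tau_+$-a.e., and there $-[S'](w^-,w^+)\ge jS(w^+)$. Taking densities with respect to $\tau_+$, we obtain
\[
jq_1S(w^+)\le S(w^+)\frac{d\lambda}{d\tau_+}+\frac{C_j}{k}\frac{d\eta}{d\tau_+}\qquad\tau_+\mbox{-a.e.}
\]
Letting $k\to\infty$ gives $jq_1\le d\lambda/d\tau_+$. Since $j$ is arbitrary, $q_1=0$.
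\end{proof}

We can now identify the traces. For $v\in L^p(0,T;W^{1,p}(\Omega))$, extended by zero in time, put
\[
R^\pm_\delta v(t,x)=\int_0^\infty e^{-s}v(t\pm\delta s,x)\,ds.
\]

\begin{proposition}\label{aver}
Let $v\in\cU\cap L^p(0,T;W^{1,p}(\Omega))$ and let $\mu$ be admissible. Then $\mu$-a.e.\ point is a Lebesgue point of $R^\pm_\delta v$, and the Lebesgue values converge to $v^\pm$ in $\mu$-measure as $\delta\to0$.
\end{proposition}

\begin{proof}
By time reflection it suffices to consider $r_\delta=R^-_\delta v$. We have $\partial_tr_\delta=(v-r_\delta)/\delta$, so $r_\delta\in W^{1,p}(Q)$. Such a function has Lebesgue points outside a set of zero $W^{1,p}$-capacity in $\R^{d+1}$ \cite[Theorem 6.2.1]{AH}.

The measure $\sigma$ of a bounded triple belongs to $W^{-1,p'}_{loc}(Q)$. If $K$ is compact and has zero capacity, test $\sigma$ with functions $0\le\varphi_j\le1$ which equal $1$ on $K$, have supports shrinking to $K$ and tend to zero in $W^{1,p}$. This gives $\sigma(K)=0$. By inner regularity $|\sigma|$, and hence $\mu$, does not charge sets of zero capacity.

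The triple $(r_\delta,0,\partial_tr_\delta)$ has an absolutely continuous measure, so $r_\delta^+=r_\delta^-$ by Theorem \ref{chain}(iii). Since $(\arctan r_\delta)_\varepsilon$ converges at Lebesgue points, this common trace is the Lebesgue value.

Let $(v,F,\sigma)$ be a triple, $S(r)=\sqrt{1+r^2}-1$ and $y_\delta=S(v-r_\delta)$. Since $rS'(r)\ge0$, the measure of $y_\delta$ corresponding to the flux $S'(v-r_\delta)F$ is at most
\[
|\sigma|+|F||\nabla(v-r_\delta)|.
\]
As $r_\delta\to v$ in $L^p(0,T;W^{1,p}(\Omega))$, Lemma \ref{semi}(a) gives $S(v^--r_\delta^-)\to0$ in $\mu$-measure.
\end{proof}

Applying the proposition to $\zeta\arctan v$ with $\zeta\in C_c^\infty(Q)$, we see that the traces of any $v\in\cU$ are independent of the mollifier and of the ultrafilter.

From now on we make the following assumptions on $a:Q\times\R^d\to\R^d$, and we suppress its argument $z$.
\begin{enumerate}
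\item[(A1)] $a$ is measurable in $z$ and continuous in $\xi$.
\item[(A2)] There are $\alpha,\Lambda>0$ and $0\le b\in L^{p'}(Q)$ such that
\[
a(z,\xi)\cdot\xi\ge\alpha|\xi|^p-b(z)^{p'},\qquad|a(z,\xi)|\le b(z)+\Lambda|\xi|^{p-1}.
\]
\item[(A3)] $(a(z,\xi)-a(z,\xi'))\cdot(\xi-\xi')>0$ whenever $\xi\ne\xi'$.
\end{enumerate}

The next lemma is due to Boccardo and Murat \cite{BM}. We include a short proof.

\begin{lemma}\label{grad}
Let $u_n$ be bounded in $\cE$ and let $u_n\to u$ in $L^1(Q)$. Assume that the $\cP u_n$ are measures with locally uniformly bounded variation. Then $\nabla u_n\to\nabla u$ in measure, $\cP u$ is a Radon measure, and $\cP u_n\to\cP u$ vaguely.
\end{lemma}

\begin{proof}
Along a subsequence, $a(\nabla u_n)\rightharpoonup F$ in $L^{p'}$ and $\cP u_n\to\sigma$ vaguely. Then $(u,F,\sigma)$ is a triple. Apply Lemma \ref{rough} to $v_n=u_n-u$ with $S'=\theta_\delta$ and $S(0)=0$. For $0\le\varphi\in C_c^\infty(Q)$ we get
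\[
\limsup_n\int\varphi\,(a(\nabla u_n)-F)\cdot\nabla\theta_\delta(v_n)\,dz\le C_\varphi\delta.
\]
Since $\nabla\theta_\delta(v_n)\rightharpoonup0$ in $L^p$, we may replace $F$ by $a(\nabla u)$. The integrand is then nonnegative, and $\theta_\delta'(v_n)=1$ outside a set whose measure tends to zero. As $\delta$ is arbitrary, $(a(\nabla u_n)-a(\nabla u))\cdot\nabla v_n\to0$ in measure. By (A1)--(A3), $\nabla v_n\to0$ in measure. Hence $F=a(\nabla u)$, and the whole sequence converges.
\end{proof}

The following proposition will produce the minimality condition.

\begin{proposition}\label{mono}
In the situation of Lemma \ref{grad}, assume that $u_n\le u$ and
\[
\cP u_n=\lambda_n+k_n,\qquad0\le k_n\in L^1_{loc}(Q),
\]
where $\lambda_n\to\lambda$ locally in total variation. Then $\nu=\cP u-\lambda$ is positive and admissible. If $w\in\cU$ and $k_n=0$ a.e.\ on $\{u_n>w\}$ for every $n$, then
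\[
u^+\le w^+\qquad\nu\mbox{-a.e.}
\]
\end{proposition}

\begin{proof}
The measure $\nu$ is the vague limit of $k_n$. The measures $|\lambda_n|$ are admissible, hence so are $|\lambda|$ and $\nu$. Let $(w,G,\tau)$ be a triple. Choose an admissible $\mu$ with respect to which $dz$, $\nu$, $\tau$ and all $\lambda_n$ are absolutely continuous. A dot will denote the density with respect to $\mu$.

The function $u-u_n\ge0$, with the flux $a(\nabla u)-a(\nabla u_n)$, has measure at most $\nu+|\lambda-\lambda_n|$. By Lemma \ref{semi}(a), $u_n^-\to u^-$ in $\mu$-measure. Since $\kappa$ vanishes outside a Lebesgue null set, Theorem \ref{chain}(iii) gives
\begin{equation}\label{plus}
u_n^+=u_n^-+\kappa\dot\lambda_n\ \longrightarrow\ u^-+\kappa\dot\lambda=u^+-\kappa\dot\nu
\end{equation}
in $\mu$-measure.

Put $v_n=u_n-w$ and $v=u-w$. Take a convex $S\in\cS$ with $S=0$ on $(-\infty,0]$ and $S'>0$ on $(0,\infty)$. Then $S'(v_n)k_n=0$, so
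\begin{equation}\label{kn}
\cD_S(v_n,a(\nabla u_n)-G)=[S'](v_n^-,v_n^+)\,(\lambda_n-\tau).
\end{equation}
The second order term on the left equals
\[
S''(v_n)(a(\nabla u_n)-a(\nabla w))\cdot\nabla v_n+(a(\nabla w)-G)\cdot\nabla S'(v_n).
\]
Its first summand is nonnegative and converges in measure, so Fatou's lemma applies to it. The second summand and the other terms on the left of \eqref{kn} converge in distributions. Using \eqref{plus} on the right of \eqref{kn}, and the chain rule for $v$, we obtain
\begin{equation}\label{key}
[S'](v^-,v^+)\,(\dot\lambda-\dot\tau+\dot\nu)\le[S'](v^-,v^+-\kappa\dot\nu)\,(\dot\lambda-\dot\tau)\qquad\mu\mbox{-a.e.}
\end{equation}
Where $\kappa=0$ we have $v^-=v^+$, and \eqref{key} says that $S'(v^+)\dot\nu\le0$. Where $\kappa>0$, we multiply \eqref{key} by $\kappa$ and use $v^+-v^-=\kappa(\dot\lambda-\dot\tau+\dot\nu)$. This gives
\[
S(v^+)-S(v^-)\le S(v^+-\kappa\dot\nu)-S(v^-).
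\]
In both cases $\dot\nu>0$ implies $v^+\le0$.
\end{proof}

Replacing $u$ by $-u$ and $a(\xi)$ by $-a(-\xi)$, we get a symmetric statement. If $u_n\ge u$ and $\cP u_n=\lambda_n-k_n$, with $k_n=0$ on $\{u_n<w\}$, then $u^+\ge w^+$ almost everywhere for the measure $\lambda-\cP u$.

\section{Uniqueness and the Lewy--Stampacchia inequality}

Let $u_0\in L^2(\Omega)$ and $f\in L^\infty(Q)$. Right-hand sides in $L^{p'}(0,T;W^{-1,p'}(\Omega))$ are also covered, because they can be absorbed in $a$ without affecting (A1)--(A3). Let $h_1:Q\to[-\infty,\infty)$ and $h_2:Q\to(-\infty,\infty]$ be measurable, and put
\[
\cK_1=\{w\in\cU:w\ge h_1\mbox{ a.e.}\},\qquad\cK_2=\{w\in\cU:w\le h_2\mbox{ a.e.}\}.
\]
Given an admissible measure, we define, almost everywhere for that measure,
\[
\hat h_1=\operatorname{ess\,inf}\{w^+:w\in\cK_1\},\qquad\check h_2=\operatorname{ess\,sup}\{w^+:w\in\cK_2\}.
\]
If $h_1\in\cU$, then $\hat h_1=h_1^+$. If $h_1$ is finite and continuous, then $\hat h_1=h_1$, as one sees by approximating it from both sides by smooth functions. The same holds for $h_2$.

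A pair $(u,\nu)$, where $u\in\cE$ and $\nu$ is a signed Radon measure on $Q$, is called a \emph{solution of the obstacle problem} with data $(u_0,f,h_1,h_2)$ if
\begin{enumerate}
\item[(a)] $\cP u=f+\nu$ in distributions and $u(0)=u_0$,
\item[(b)] $u\in\cK_1\cap\cK_2$,
\item[(c)] $u^+\le w^+$ $\nu_+$-a.e.\ for every $w\in\cK_1$, and $u^+\ge w^+$ $\nu_-$-a.e.\ for every $w\in\cK_2$.
\end{enumerate}
By (a), $u\in\cU$ and $|\nu|$ is admissible, so (c) is meaningful. In view of (b), condition (c) is equivalent to \eqref{min}. If $h_2=\infty$, it forces $\nu\ge0$.

\begin{lemma}\label{integ}
Let $(v,F,\sigma)$ be a triple with $v\in\cE$, $F\in L^{p'}(Q;\R^d)$ and $v(0)=v_0$. Let $S\in\cS$ with $S'(0)=0$, and suppose that $\cD_S(v,F)\le\gamma$ for a finite signed measure $\gamma$. Then for a.e.\ $t$,
\[
\int_\Omega S(v(t))\,dx+\int_0^t\!\!\int_\Omega S''(v)F\cdot\nabla v\,dz\le\int_\Omega S(v_0)\,dx+\gamma((0,t)\times\Omega).
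\]
\end{lemma}

\begin{proof}
Let $\varrho(x)=\operatorname{dist}(x,\partial\Omega)$. Take $\zeta_j\in C_c^\infty(\Omega)$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $\{\varrho>1/j\}$ and $|\nabla\zeta_j|\le C/\varrho$. Test the inequality with $\chi(t)\zeta_j(x)$, where $0\le\chi\in C_c^\infty(0,T)$. We have $|S'(v)|\le C|v|$, and $v/\varrho\in L^p(Q)$ by Hardy's inequality. So the term containing $\nabla\zeta_j$ tends to zero as $j\to\infty$. Now let $\chi\to\mathbf 1_{(s,t)}$, and then let $s\to0$.
\end{proof}

\begin{theorem}\label{comp}
Let $(u,\nu)$ and $(\bar u,\bar\nu)$ be solutions with data $(u_0,f,h_1,h_2)$ and $(\bar u_0,\bar f,\bar h_1,\bar h_2)$, where $h_1\le\bar h_1$ and $h_2\le\bar h_2$. Then for a.e.\ $t$,
\begin{equation}\label{contr}
\int_\Omega(u-\bar u)_+(t)\,dx\le\int_\Omega(u_0-\bar u_0)_+\,dx+\int_0^t\!\!\int_\Omega(f-\bar f)_+\,dz.
\end{equation}
In particular, the obstacle problem has at most one solution.

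Inequality \eqref{contr} also holds if $(\bar u,\bar\nu)$, with $\bar u\in\cE$, is only assumed to satisfy {\rm(a)} for $\bar u_0,\bar f$, together with $\bar\nu\ge0$ and $\bar u\in\cK_1$.
\end{theorem}

\begin{proof}
Put $v=u-\bar u$, $F=a(\nabla u)-a(\nabla\bar u)$ and $\eta=\nu-\bar\nu$. Since $\bar u\in\cK_1$, we have $v^+\le0$ $\nu_+$-a.e. The same holds $\bar\nu_-$-a.e.: in the first case because $u\le\bar h_2$, and in the second because $\bar\nu_-=0$. As $\eta_+\le\nu_++\bar\nu_-$, it follows that $v^+\le0$ $\eta_+$-a.e.

The measure of $v$ is $\eta+f-\bar f$, and its absolutely continuous part does not contribute to the jump in Theorem \ref{chain}(iii). Hence
\[
v^-\le v^+\le0\qquad\eta_+\mbox{-a.e.}
\]
Let $S\in\cS$ be convex, with $S=0$ on $(-\infty,0]$ and $S'\le1$. Then $[S'](v^-,v^+)\,\eta\le0$, so $\cD_S(v,F)\le(f-\bar f)_+$. Since $S''(v)F\cdot\nabla v\ge0$, we obtain \eqref{contr} from Lemma \ref{integ} by letting $S(r)\to r_+$ uniformly. Finally, $u$ determines $\nu$ by (a).
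\end{proof}

\begin{remark}
It is essential that (c) involves the trace after the jump. Consider the $p$-Laplacian with $u_0=f=h_1=0$ and $h_2=\infty$. Let $u=0$ for $t<s$, and for $t>s$ let $u$ solve $\cP u=0$ with $u(s)=\psi$, where $0\le\psi\in C_c^\infty(\Omega)$. Then (a) and (b) hold with $\nu=\delta_s\otimes\psi$, and $u^-=h_1$ $\nu$-a.e.\ for every choice of $\psi$. Since $u^+=\psi$ $\nu$-a.e., condition (c) leaves only $\psi=0$.
\end{remark}

\begin{theorem}\label{LS}
Let $(u,\nu)$ be a solution. Assume that $h_1\in L^1_{loc}(Q)$, $\nabla h_1\in L^p_{loc}(Q)$ and $\cP h_1$ is a Radon measure. Then
\[
\nu_+\le\mathbf 1_{\{u^+=h_1^+\}}(\cP h_1-f)_+.
\]
Under the same assumptions on $h_2$, we have $\nu_-\le\mathbf 1_{\{u^+=h_2^+\}}(\cP h_2-f)_-$. In each case the other obstacle is arbitrary.
\end{theorem}

\begin{proof}
By symmetry it suffices to prove the first inequality. Consider the triple
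\[
v=u-h_1\ge0,\qquad F=a(\nabla u)-a(\nabla h_1),\qquad\sigma=\nu+f-\cP h_1.
\]
Let $S_n\in\cS$ satisfy $S_n(0)=0$ and $S_n'(r)=(1+nr)^{-1}$ for $r\ge0$. Then $S_n''(v)F\cdot\nabla v\le0$, so the chain rule gives
\[
[S_n'](v^-,v^+)\,\sigma\le\partial_tS_n(v)-\dv(S_n'(v)F).
\]
The right-hand side tends to zero in distributions, because $F=0$ a.e.\ on $\{v=0\}$. The factor on the left converges boundedly to the indicator of $\{v^-=v^+=0\}$. So $\sigma\le0$ on this set. By Theorem \ref{chain}(iii), $\sigma\le0$ also on $\{v^+=0<v^-\}$. Thus $\nu\le\cP h_1-f$ on $\{v^+=0\}$. This set carries $\nu_+$, by (c) with $w=h_1$.
\end{proof}

\section{Existence of solutions of the obstacle problem}

We use either of two hypotheses. Neither requires any regularity of the obstacles.
\begin{enumerate}
\item[(H1)] There are $w_0\in\mathcal W$ with $w_0(0)=u_0$ and a continuous function $c:Q\to(0,\infty)$ such that $h_1\le w_0$ and $w_0+c\le h_2$ a.e.
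\item[(H2)] $a(z,0)=0$, and there is $w_0\in\cE\cap L^\infty(Q)$ with $w_0(0)=u_0$ such that $h_1\le w_0\le h_2$ a.e.\ and $\cP w_0$ is a finite measure.
\end{enumerate}
For $h_2=\infty$, (H1) only asks for a function in $\mathcal W$ which lies above the obstacle and starts from $u_0$. Under (H2) the obstacles may touch, and they may force the solution to jump.

\begin{theorem}\label{exist}
Assume {\rm(H1)} or {\rm(H2)}. Then the obstacle problem has a unique solution $(u,\nu)$. If $h_2=\infty$, then $u$ is the smallest $\bar u\in\cE$ such that $\bar u\ge h_1$ a.e., $\cP\bar u\ge f$ and $\bar u(0)=u_0$. Under {\rm(H2)}, $u$ is bounded and
\[
|\nu|(Q)\le|\cP w_0-f|(Q).
\]
Conversely, if $a(z,0)=0$ and there is a solution with $u$ bounded and $\nu$ finite, then {\rm(H2)} holds.
\end{theorem}

\begin{proof}
For the converse take $w_0=u$. Uniqueness and the characterization as the smallest supersolution follow from Theorem \ref{comp}. It remains to construct the solution.

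Let $\beta(r)=r_+/(1+r_+)$. For $n,m\in\mathbb N$ consider the problem
\begin{equation}\label{pen}
\cP u_{n,m}=f+k_{n,m}-l_{n,m},\qquad u_{n,m}(0)=u_0,
\end{equation}
where
\[
k_{n,m}=n\beta(h_1-u_{n,m}),\qquad l_{n,m}=m\beta(u_{n,m}-h_2).
\]
The right-hand side is bounded, Lipschitz and nonincreasing in the unknown. By the standard theory of monotone operators \cite[Chapter 2]{Lions}, \eqref{pen} has a unique solution in $\mathcal W$. Testing with positive parts of differences shows that $u_{n,m}$ is nondecreasing in $n$ and nonincreasing in $m$.

\emph{Step 1. Estimates.} We claim that, uniformly in $n$ and $m$, the functions $u_{n,m}$ are bounded in $\cE$, the functions $k_{n,m}$ and $l_{n,m}$ are bounded in $L^1_{loc}(Q)$, and
\begin{equation}\label{init}
\|u_{n,m}(t)-w_0(t)\|_{L^2(\Omega)}\le\omega(t)\quad\mbox{for a.e. }t,
\end{equation}
where $\omega$ is bounded and $\omega(t)\to0$ as $t\to0$. We drop the indices and put $v=u-w_0$. Note that $v<0$ where $k>0$, and $v>0$ where $l>0$.

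Assume (H1). Write $\partial_tw_0=\dv G$ with $G\in L^{p'}(Q;\R^d)$. Testing the equation for $v$ with $v$, and using $v\ge c$ on $\{l>0\}$, we get
\[
\tfrac12\|v(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega\big((a(\nabla u)-G)\cdot\nabla v+cl\big)\,dz\le\int_0^t\!\!\int_\Omega fv\,dz.
\]
By (A2) and the inequalities of Young and Poincar\'e, there is $g\in L^1(Q)$, independent of $n$ and $m$, such that
\[
\tfrac12\|v(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega\big(\tfrac\alpha2|\nabla u|^p+cl\big)\,dz\le\int_0^t\!\!\int_\Omega g\,dz.
\]
This proves \eqref{init} and the bounds on $u$ and $l$. The bound on $k\ge0$ follows by testing \eqref{pen} with nonnegative functions in $C_c^\infty(Q)$.

Assume (H2). Let $M(t)=\|w_0\|_\infty+t\|f\|_\infty$. Testing \eqref{pen} with $(u-M)_+$ and $(u+M)_-$ shows that $|u|\le M$. Put $\gamma=|\cP w_0-f|$ and $F=a(\nabla u)-a(\nabla w_0)$. For convex $S\in\cS$ with $S(0)=S'(0)=0$, the chain rule gives
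\[
\cD_S(v,F)\le\|S'\|_\infty\,\gamma-|S'(v)|(k+l).
\]
We apply Lemma \ref{integ} twice. Taking $S'(r)=\theta(r/\delta)/\theta(2)$ and letting $\delta\to0$, we get
\begin{equation}\label{mass}
\int_Q(k+l)\,dz\le\gamma(Q).
\end{equation}
Taking $S(r)=r^2/2$ for $|r|\le2M(T)$, we get
\[
\tfrac12\|v(t)\|^2_{L^2}+\int_0^t\!\!\int_\Omega F\cdot\nabla v\,dz\le C\gamma((0,t)\times\Omega).
\]
Together with (A2) and (A3), this proves the claim.

\emph{Step 2. The limit $n\to\infty$.} Fix $m$. Then $u_{n,m}$ increases to some $u_m\in\cE$, and
\[
l_{n,m}\to l_m=m\beta(u_m-h_2)\quad\mbox{in }L^1(Q).
\]
Since $\beta(h_1-u_{n,m})=k_{n,m}/n\to0$ in $L^1_{loc}(Q)$, we have $u_m\ge h_1$. By Lemma \ref{grad}, $k_{n,m}$ converges vaguely to a measure $\nu_m\ge0$, and
\[
\cP u_m=f+\nu_m-l_m.
\]
If $w\in\cK_1$, then $k_{n,m}=0$ a.e.\ on $\{u_{n,m}>w\}$. Proposition \ref{mono}, with $\lambda_n=f-l_{n,m}$, yields
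\begin{equation}\label{low}
u_m^+\le w^+\quad\nu_m\mbox{-a.e.\ for every }w\in\cK_1.
\end{equation}

\emph{Step 3. The limit $m\to\infty$.} The functions $u_m$ decrease to some $u\in\cE$. We have $u\ge h_1$, and $u\le h_2$ because $l_m$ is bounded in $L^1_{loc}(Q)$. By \eqref{init}, $u(0)=u_0$.

Since $k_{n,m}$ is nondecreasing in $m$, so is $\nu_m$. These measures are locally bounded, so they converge locally in total variation to a measure $\nu^{(1)}$. By Lemma \ref{grad}, $l_m$ converges vaguely to a measure $\nu^{(2)}\ge0$, and
\[
\cP u=f+\nu,\qquad\nu=\nu^{(1)}-\nu^{(2)}.
\]
Let $w\in\cK_1$. As $u^+\le u_m^+$, \eqref{low} shows that $\{u^+>w^+\}$ is null for every $\nu_m$, and hence for $\nu^{(1)}$.

Let $w\in\cK_2$. Then $l_m=0$ a.e.\ on $\{u_m<w\}$. The symmetric form of Proposition \ref{mono}, with $\lambda_m=f+\nu_m$, gives $u^+\ge w^+$ $\nu^{(2)}$-a.e.

Since $\nu_+\le\nu^{(1)}$ and $\nu_-\le\nu^{(2)}$, condition (c) holds. Under (H2) we have $|u|\le M$, and the bound on $|\nu|(Q)$ follows from \eqref{mass}.
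\end{proof}

So far the constraint has been imposed almost everywhere. We finally consider one obstacle which may live on a Lebesgue null set. Let $h:Q\to[-\infty,\infty)$ be a Borel function, and put
\[
\cK=\{w\in\cU:\ w^+\ge h\ \ \mu\mbox{-a.e.\ for every admissible }\mu\}.
\]
This constraint is sensitive to the values of $h$ on time slices and on spatial hyperplanes. Indeed, their surface measures are admissible, as the pairs $(v,F)=(\mathbf 1_{\{t>s\}},0)$ and $(v,F)=(0,\mathbf 1_{\{x_1>r\}}e_1)$ show.

\begin{theorem}\label{thin}
Assume that there is $w_0\in\cK\cap\mathcal W$ with $w_0(0)=u_0$. Then there is a unique pair $(u,\nu)$ with $u\in\cE\cap\cK$ and $\nu\ge0$ which satisfies {\rm(a)} and
\[
u^+\le w^+\quad\nu\mbox{-a.e.\ for every }w\in\cK.
\]
\end{theorem}

\begin{proof}
The proof of Theorem \ref{comp}, with $\cK$ in place of $\cK_1$, gives uniqueness.

For a finite set $I\subset\cK$ containing $w_0$, let $(u_I,\nu_I)$ be the solution from Theorem \ref{exist} with $h_1=\min I$ and $h_2=\infty$. By Theorem \ref{chain}(i), $u_I^+\ge\min_{w\in I}w^+$, so $u_I\in\cK$. By Theorem \ref{comp}, $u_I$ decreases as $I$ increases. The estimates of Step 1 above do not depend on $I$.

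Choose an increasing sequence $I_j$ such that
\[
\int_Qu_{I_j}\,dz\to\inf_I\int_Qu_I\,dz,
\]
and let $u$ be the decreasing limit of $u_{I_j}$. By Lemma \ref{grad} and \eqref{init}, $u\in\cE$ satisfies (a) with a measure $\nu\ge0$. The function $u_{I_j}-u\ge0$ has measure $\nu_{I_j}-\nu\ge-\nu$. By Lemma \ref{semi}(b), $u_{I_j}^+\to u^+$ in $\mu$-measure for every admissible $\mu$. Hence $u\in\cK$.

Now let $w\in\cK$ and take $I=\{w_0,w,u\}$. Since $u$ is a supersolution lying above $\min I$, we have $u_I\le u$. On the other hand, $\int_Qu_I\,dz\ge\int_Qu\,dz$ by the choice of $I_j$. Therefore $(u_I,\nu_I)=(u,\nu)$. As $w\ge\min I$, condition (c) for this solution gives $u^+\le w^+$ $\nu$-a.e.
\end{proof}

\end{document}
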